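\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\sm}{\setminus}
\DeclareMathOperator{\tw}{tw}

\title{The structure of (theta, triangle)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a structure theorem for all (theta, triangle)-free graphs. They are exactly the graphs obtained by gluing along cliques copies of $K_1$, $K_2$, the cube, and graphs that arise from certain plane graphs by folding even faces onto single edges. The conditions on the plane graph are local. Martins and Trotignon recently described the subclass with no wheel with adjacent centres, and asked for a description in general.

It follows that a (theta, triangle)-free graph of maximum degree $\Delta$ has treewidth at most $3\log_2(\Delta+3)-1$, that excluding only the crossing wheels with adjacent centres gives the sharp bound~5, and that the class can be recognised in time $O(|V(G)|^2)$.
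\end{abstract}

\section{Introduction}
\label{sec:intro}

Graphs are simple, and finite unless stated otherwise. A graph \emph{contains} $H$ if it has an induced subgraph isomorphic to $H$, and is \emph{$H$-free} otherwise. A \emph{hole} is an induced cycle on at least four vertices. A \emph{theta} consists of two non-adjacent vertices and three internally disjoint paths between them, with no further edge.

A \emph{wheel} $(H,c)$ consists of a hole $H$ and a vertex $c\notin H$, its \emph{centre}, with three or more neighbours in $H$. These neighbours cut $H$ into paths called \emph{sectors}. A \emph{wac} $(H,u,v)$ consists of a hole $H$ and adjacent vertices $u,v$ such that $(H,u)$ and $(H,v)$ are wheels. It is a \emph{turtle} if the neighbours of one centre in $H$ all lie in one sector of the other, and a \emph{c-wac} (crossing wac) otherwise.

Martins and Trotignon~\cite{MT} proved that every (theta, triangle, wac)-free graph is $K_1$, $K_2$, the cube or a so-called daisy, or has a clique separator, a proper 2-separator or a proper $P_3$-separator. We remove the assumption on wacs, and we need only the first kind of separator.

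\begin{theo}
\label{th:main}
Every (theta, triangle)-free graph is basic or has a clique separator. Conversely, every basic graph is (theta, triangle)-free.
\end{theo}

Basic graphs are defined in Section~\ref{sec:basic}. Apart from $K_1$, $K_2$ and the cube, they are made as follows. Take a 2-connected plane graph with no bounded triangular face. Choose edge-disjoint bounded faces of even length, so that each vertex off the outer face lies on at least three of them. Then fold each chosen face onto a single edge.

Since gluing along a clique creates no theta and no triangle, Theorem~\ref{th:main} generates all graphs of the class and no others. Here is one application.

\begin{theo}
\label{th:TW}
\leavevmode
\begin{enumerate}
\item\label{i:log} A (theta, triangle)-free graph of maximum degree $\Delta$ has treewidth at most $3\log_2(\Delta+3)-1$.
\item\label{i:five} A (theta, triangle, c-wac)-free graph has treewidth at most~5, and this value is attained.
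\item\label{i:turtle} There are (theta, triangle, turtle)-free graphs of arbitrarily large treewidth.
\end{enumerate}
\end{theo}

\subsection*{Theta-free graphs}

Conforti, Cornu\'ejols, Kapoor and Vu\v skovi\'c~\cite{CCKV} constructed the (theta, triangle)-free graphs in which every wheel has an odd number of sectors. The class of~\cite{MT} is larger than theirs. For the whole class, Radovanovi\'c and Vu\v skovi\'c~\cite{RV} gave a decomposition theorem with star cutsets and deduced 3-colourability. Sintiari and Trotignon~\cite{ST} then showed, with their layered wheels, that the treewidth is unbounded.

In~\cite[Section~7.8]{MT} it is asked how to describe the (theta, triangle)-free graphs that have none of the three separators. Such a description has to cover both daisies and layered wheels, and the c-wac-free case is proposed there as a first step. Theorem~\ref{th:main} gives a description in general, and Theorem~\ref{th:wac} specialises it to c-wac-free, turtle-free and wac-free graphs.

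The proof fills with a disc each hole that is not the rim of a wheel, and studies the links of the vertices in the resulting complex. This point of view is common in metric graph theory, see for instance Chepoi~\cite{Chepoi}. We use one lemma from~\cite{RV} and one from~\cite{PSTT}. The rerouting in Lemma~\ref{l:route} follows the scheme of~\cite[Lemma~7.3]{MT}, and Lemma~\ref{l:link} is related to the star cutset theorems of~\cite{RV,ACHS}.

\subsection*{Widths}

Abrishami, Chudnovsky, Hajebi and Spirkl~\cite{ACHS} proved that (theta, triangle)-free graphs have treewidth $O(\log|V(G)|)$. A bound in terms of $\Delta$ was proved in~\cite{twII}, and a polynomial one follows from~\cite{BHKM}. The first item of Theorem~\ref{th:TW} implies these bounds for our class. It is optimal up to a constant factor, because layered wheels have treewidth $\Omega(\log|V(G)|)$~\cite{ST}.

When all wacs are excluded, the sharp bound is~4~\cite{MT}. The other two items settle what happens when only one kind of wac is excluded.

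\subsection*{Algorithms}

We recognise (theta, triangle)-free graphs, and each of the three subclasses above, in time $O(|V(G)|^2)$. The algorithm of~\cite{MT} for the wac-free subclass takes time $O(|V(G)|^4|E(G)|)$. For the whole class, one could previously use the general test for thetas of Lai, Lu and Thorup~\cite{LLT}, which is much slower.

\subsection*{Outline of the paper}

Section~\ref{sec:basic} defines the basic graphs and shows that they are in the class. Section~\ref{sec:known} lists known results. Section~\ref{sec:lemmas} studies links, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{th:main}. Section~\ref{sec:cons} contains the consequences.

\subsection*{Notations}

We identify a set of vertices with the subgraph it induces. We write $N[c]=N(c)\cup\{c\}$, and $N(D)$ for the set of vertices outside $D$ with a neighbour in $D$. Paths in a graph named $G$ are induced, and $aPb$ is the subpath of $P$ from $a$ to $b$. Paths and cycles in auxiliary graphs need not be induced. An \emph{$ab$-theta} is a theta whose vertices of degree~3 are $a$ and $b$. If $S$ is a sector of a triangle-free wheel $(H,c)$, we call $S\cup\{c\}$ a \emph{sector hole}. Cycle spaces are taken modulo~2. The cycle space of a triangle-free graph is generated by its holes.

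\section{Basic graphs}
\label{sec:basic}

Let $\Gamma$ be a 2-connected plane graph. We call its vertices \emph{points}. A point is \emph{outer} if it lies on the unbounded face, and \emph{inner} otherwise. We say that $\Gamma$ is a \emph{pattern} if its bounded faces are coloured black or white so that:
\begin{enumerate}
\item[(P1)] every bounded face has length at least~4, and every black face has even length;
\item[(P2)] no edge lies on two black faces;
\item[(P3)] every inner point lies on at least three black faces.
\end{enumerate}
The \emph{fold} of $\Gamma$ is obtained by identifying any two points that are at even distance along a black face, and then merging parallel edges. So each black face becomes one edge, see Figure~\ref{fig:fold}. We denote the quotient map by $\pi$, and say that a point $x$ is \emph{over} $\pi(x)$. A graph is \emph{basic} if it is $K_1$, $K_2$, the cube, or the fold of a pattern.

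\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.75,pt/.style={circle,fill,inner sep=1.3pt}]
\foreach \t in {90,210,330}
  \fill[black!25] (0,0)--(\t-30:1.2)--(\t:2.08)--(\t+30:1.2)--cycle;
\foreach \t in {30,90,150,210,270,330}{
  \draw (0,0)--(\t-30:1.2)--(\t:2.08)--(\t+30:1.2);
  \node[pt] at (\t:2.08){}; \node[pt] at (\t+30:1.2){};}
\node[pt] at (0,0){}; \node at (30:.5){$c$};
\foreach \t/\i in {90/1,210/2,330/3}{
  \node at (\t:2.45){$c$};
  \node at (\t-30:1.7){$a_{\i}$}; \node at (\t+30:1.7){$a_{\i}$};}
\begin{scope}[xshift=7cm]
\foreach \t in {30,90,150,210,270,330}{
  \draw (\t:1.7)--(\t+60:1.7); \node[pt] at (\t:1.7){};}
\foreach \t/\i in {90/1,210/2,330/3}{
  \draw (0,0)--(\t:1.7); \node at (\t:2.15){$a_{\i}$};}
\node[pt] at (0,0){}; \node at (30:.45){$c$};
\end{scope}
\end{tikzpicture}
\caption{A pattern (black faces are shaded) and its fold}
\label{fig:fold}
\end{figure}

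Here is an example that we need later. Let $O$ be a 2-connected triangle-free outerplane graph with outer cycle $c_0\dots c_{k-1}c_0$, and colour its bounded faces white. Attach a black face $c_ic_{i+1}a_{i+1}b_i$ to each edge of the outer cycle (subscripts are modulo $k$). Fill each angle $a_ic_ib_i$ with a white face $c_ia_ip_iq_i$, a black face $c_iq_ir_iq'_i$ and a white face $c_iq'_ip'_ib_i$. This is a pattern whose inner points are the $c_i$. Its fold $D(O)$ is obtained from $O$ by adding, for each $i$, a path $c_{i-1}p_iq_ip'_ic_{i+1}$ and the edge $c_iq_i$. When $O$ is a hole, $D(O)$ is a full daisy in the sense of~\cite{MT}.

In the rest of this section, $G$ is the fold of a pattern $\Gamma$.

\subsection*{Folds have no triangle}

An edge of $\Gamma$ is \emph{plain} if it lies on no black face. We define a plane graph $\Gamma^+$ as follows. In each black face $B$ put a new vertex, the \emph{node} $B$. Join it by \emph{light} edges to all points of the face, and delete the edges of the face. By (P2), the bounded faces of $\Gamma^+$ correspond to the white faces of $\Gamma$, each non-plain side $xy$ being replaced by a path $xBy$.

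A path $xBy$ through a node is an \emph{even} or an \emph{odd turn}, according to the parity of the distance from $x$ to $y$ along the face $B$. The \emph{weight} $w$ of a path or cycle of $\Gamma^+$ is its number of plain edges plus its number of odd turns. We use the following observation repeatedly.
\begin{itemize}
\item[$(\star)$] Let $C$ be a cycle of $\Gamma^+$. A point strictly inside $C$ is inner, so it is adjacent to at least three nodes. Every light edge extends through its node to an even turn. Hence a walk along light edges can be continued, with even turns and without backtracking, as long as it is strictly inside $C$.
\end{itemize}

\begin{lemma}
\label{l:weight}
Every cycle of $\Gamma^+$ has weight at least~4.
\end{lemma}

\begin{proof}
Let $C$ be a cycle of weight at most~3 that encloses as few faces as possible. Suppose that a path $Q$ inside $C$ splits it into two cycles $C_1,C_2$, and that $s$ of the two ends of $Q$ are nodes. Then
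\[ 8\le w(C_1)+w(C_2)\le w(C)+2w(Q)+2s, \]
so $w(Q)+s\geq 3$. In particular, no chord of $C$ lies inside $C$.

Suppose that some vertex lies strictly inside $C$. By $(\star)$, we can grow a walk of weight~0 through it in both directions, until a vertex is repeated or both ends are on $C$. A repetition gives a cycle of weight at most~1 that encloses fewer faces than $C$, a contradiction. Otherwise we get a path $Q$ as above with $w(Q)+s\le 2$, again a contradiction.

So $C$ bounds a face of $\Gamma^+$. Its weight is then the length of a white face, contrary to~(P1).
\end{proof}

Let $\Gamma^*$ be obtained from $\Gamma^+$ by splitting each node $B$ into two adjacent vertices $B^0$ and $B^1$, each keeping the light edges to one parity class of the face $B$. The plain edges and the edges $B^0B^1$ are called \emph{heavy}.

\begin{lemma}
\label{l:simple}
The light edges of $\Gamma^*$ form a forest. Contracting them creates no loop, no parallel edges and no triangle, and the resulting graph is $G$.
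\end{lemma}

\begin{proof}
It suffices to show that every cycle of $\Gamma^*$ has at least four heavy edges. Let $C$ be a shortest counterexample. If some edge $B^0B^1$ is a chord of $C$, it splits $C$ into two shorter cycles with at most five heavy edges in total, a contradiction. So contracting all edges $B^0B^1$ turns $C$ into a cycle of $\Gamma^+$. Its weight is the number of heavy edges of $C$, contrary to Lemma~\ref{l:weight}.
\end{proof}

Thus each edge of $G$ comes from a unique black face or plain edge, which we call its \emph{cell}. For $v\in V(G)$, the points over $v$ and their light edges form a tree $T_v$, which we view in $\Gamma^*$ or in $\Gamma^+$. In $\Gamma^+$, two such trees $T_u$ and $T_v$ meet only if $uv$ is an edge whose cell is a black face, and they then share only its node.

\subsection*{Folds have no theta}

Both $G$ and $\Gamma^+$ arise from $\Gamma^*$ by contracting a forest, so their cycle spaces are naturally isomorphic. For a cycle $C$ of $\Gamma^+$, let $\pi(C)$ be the set of images of its points. The element corresponding to $C$ is non-zero and lies in $G[\pi(C)]$, so \emph{$G[\pi(C)]$ contains a cycle}.

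Let $J$ be an induced subgraph of $G$ with minimum degree at least~2. In $\Gamma^*$, take the heavy edges corresponding to $E(J)$ and, for each $v\in J$, the smallest subtree of $T_v$ that contains their ends in $T_v$. Since $J$ is induced, whenever this subgraph contains both $B^0$ and $B^1$ it contains the edge between them. Contracting these edges gives a subgraph $\hat J$ of $\Gamma^+$, the \emph{lift} of $J$.

The lift has a point over each vertex of $J$, because $B^0$ and $B^1$ are incident with only one heavy edge each. The lift of a hole is the corresponding cycle of $\Gamma^+$. The lift of a theta consists of three internally disjoint paths with common ends, one for each path of the theta.

\begin{lemma}
\label{l:ray}
Let $C$ be a cycle of $\Gamma^+$, and let $x$ be a point over $v$ that is strictly inside $C$.
\begin{enumerate}
\item If $v\notin\pi(C)$, then $v$ has at least three neighbours in $\pi(C)$.
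\item If $C$ and $x$ lie in a lift $\hat J$, then $v$ does not have degree~2 in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By $(\star)$, the tree $T_v$ contains three paths from $x$ to $C$ that share only $x$. If $v\notin\pi(C)$, they end at three distinct nodes. Each of these is the cell of an edge from $v$ to $\pi(C)$, which proves the first claim.

Suppose that $v$ has degree~2 in $J$. The points of $\hat J$ over $v$ then lie on a path whose vertices all have degree~2 in $\hat J$. Since $C$ avoids $x$, it avoids all these points. So $v\notin\pi(C)$, and $v$ has three neighbours in $J$, a contradiction.
\end{proof}

\begin{lemma}
\label{l:sound}
Every basic graph is (theta, triangle)-free.
\end{lemma}

\begin{proof}
This is clear for $K_1$, $K_2$ and the cube. A fold has no triangle by Lemma~\ref{l:simple}. Suppose that it contains a theta $J$. As $\hat J$ is drawn in the plane, one of its three paths runs inside the cycle formed by the other two. This path has an internal point over a vertex of degree~2 of $J$, contrary to Lemma~\ref{l:ray}.
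\end{proof}

\section{Known results}
\label{sec:known}

A \emph{clique separator} is a possibly empty clique whose deletion leaves a disconnected graph. A graph without one is \emph{atomic}. Thetas, triangles and triangle-free wacs are atomic, so gluing two graphs along a clique creates none of them. The treewidth of the glued graph is the larger of the two treewidths.

The first lemma is immediate, since a vertex with exactly two neighbours in a hole yields a triangle or a theta.

\begin{lemma}
\label{l:two}
In a (theta, triangle)-free graph, a vertex outside a hole $H$ with at least two neighbours in $H$ has at least three.
\end{lemma}

\begin{lemma}[\cite{RV}, see also {\cite[Lemma~4.3]{MT}}]
\label{l:cube}
An atomic (theta, triangle)-free graph that contains the cube is the cube.
\end{lemma}

\begin{lemma}[{\cite[Lemma~3.1]{PSTT}}]
\label{l:nested}
Let $(H,u)$ and $(H,v)$ be wheels in a (theta, triangle, cube)-free graph, with $u$ and $v$ distinct and non-adjacent. Then the neighbours of $u$ in $H$ all lie in one sector of $(H,v)$.
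\end{lemma}

\begin{lemma}[\cite{RS,Eppstein}]
\label{l:planar}
A planar graph with a rooted spanning tree $R$ has a tree decomposition in which each bag is contained in the union of three paths of $R$ that end at the root.
\end{lemma}

\section{Lemmas}
\label{sec:lemmas}

Throughout this section, $G$ is (theta, triangle, cube)-free. A hole is \emph{clean} if no vertex outside it has two or more neighbours in it.

\begin{lemma}
\label{l:clean}
The clean holes generate the cycle space of $G$. Each path $acb$ lies in at most one clean hole.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:two}, a hole that is not clean belongs to a wheel. It is the sum of the sector holes, which are all shorter. The first claim follows by induction.

Let $F$ and $F'$ be distinct clean holes through $acb$, and set $P=F\sm c$ and $Q=F'\sm c$. Starting from $a$, let $s$ be the last vertex of the common initial segment of $P$ and $Q$. Let $r$ and $p$ be its successors on $P$ and $Q$. Holes are chordless, so $r\notin F'$ and $p\notin F$.

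Let $q$ be the first vertex of $pQb$ with a neighbour in $rPb$. The path $pQq$ is disjoint from $F$. Since $F$ is clean, $q\ne p$ and $q$ has a unique neighbour $t$ in $F$. Since $F'$ is clean, $t\neq r$. So $s$ and $t$ are non-adjacent, and the only edges between $pQq$ and $F$ are $sp$ and $qt$. This gives an $st$-theta.
\end{proof}

Fix a vertex $c$. For distinct $a,b\in N(c)$, a \emph{route} from $a$ to $b$ is a path from $a$ to $b$ with interior in $G\sm N[c]$. It forms a hole with $c$. By Lemma~\ref{l:two}, no vertex of $N(c)\sm\{a,b\}$ has exactly one neighbour in it.

\begin{lemma}
\label{l:route}
Let $a,b,x\in N(c)$ be distinct. If $x$ has a neighbour in some route from $a$ to $b$, then it has a neighbour in every such route.
\end{lemma}

\begin{proof}
Among the routes from $a$ to $b$ that contain a neighbour of $x$, choose $P$ with as few such neighbours as possible. Order $P$ from $a$ to $b$, and let $x_1,\dots,x_k$ be these neighbours in order, so $k\geq2$.

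Suppose that some route from $a$ to $b$ has no neighbour of $x$. It contains a path $R=p\dots q$ in $G\sm(P\cup N[c]\cup N[x])$ such that, for some $\ell$, $p$ has a neighbour in $P$ strictly before $x_\ell$ and $q$ has one strictly after $x_\ell$. Choose $R$ shortest among all paths with this property. Let $p'$ be the first neighbour of $p$ in $P$, and $q'$ the last neighbour of $q$. Lemmas~\ref{l:two} and~\ref{l:nested}, applied to the hole $P\cup\{c\}$, show that $p\neq q$.

By minimality, the following holds whenever $x_\ell$ is strictly between $p'$ and $q'$: no vertex of $R\sm p$ has a neighbour strictly before $x_\ell$, and no vertex of $R\sm q$ has one strictly after $x_\ell$. Hence $aPp'pRqq'Pb$ is a route. It has fewer neighbours of $x$ than $P$, so it has none. Thus $p'$ is strictly before $x_1$ and $q'$ is strictly after $x_k$. Taking $\ell=1$ and $\ell=k$, we see that the interior of $R$ has no neighbour in $P$, that the neighbours of $p$ in $P$ are in $aPx_1$, and that those of $q$ are in $x_kPb$.

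Let $p''$ be the last neighbour of $p$ in $P$, and consider the paths
\[ caPp',\qquad cxx_1Pp'',\qquad cbPq'qRp. \]
If $p'\ne p''$, they form a $cp$-theta with the edges $p'p$ and $p''p$. If $p'=p''\neq a$, they form a $cp'$-theta with the edge $pp'$. So $a$ is the only neighbour of $p$ in $P$. Symmetrically, $b$ is the only neighbour of $q$ in $P$. Now $acb$, $P$ and $apRqb$ form an $ab$-theta, a contradiction.
\end{proof}

When $x$ has a neighbour in some route from $a$ to $b$, we say that $x$ is \emph{between} $a$ and $b$.

\begin{lemma}
\label{l:between}
Let $D$ be a component of $G\sm N[c]$. If $D'$ is another component, then $|N(D)\cap N(D')|\le1$. Among any three vertices of $N(D)$, one is between the other two.
\end{lemma}

\begin{proof}
If $a,b\in N(D)\cap N(D')$ are distinct, then $acb$ and routes through $D$ and $D'$ form a theta.

Let $a,b,x\in N(D)$ be distinct, and let $P$ be a route from $a$ to $b$ through $D$. We may assume that $x$ has no neighbour in $P$. Let $R=r_1\dots r_t$ be a shortest path in $D$ such that $r_1$ is adjacent to $x$ and $r_t$ has a neighbour in the interior of $P$. It is disjoint from $P$.

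Suppose that neither $a$ nor $b$ has a neighbour in $R$. If $r_t$ has a unique neighbour $z$ in $P$, then $P\cup R\cup\{c,x\}$ is a $cz$-theta. Otherwise, its first and last neighbours in $P$ give a $cr_t$-theta.

So let $r_i$ be the first vertex of $R$ adjacent to $a$ or $b$, say to $a$. There is a route from $x$ to $b$ with interior in $R\cup(P\sm\{a,b\})$, and it must use $r_i$. Hence $a$ is between $x$ and $b$.
\end{proof}

The \emph{link} $L_c$ is the graph on $N(c)$ in which $ab$ is an edge if $acb$ lies in a clean hole $F$. We call $ab$ the \emph{corner} of $F$ at $c$. By Lemma~\ref{l:clean}, it determines $F$, and by Lemma~\ref{l:route}, no vertex is between $a$ and $b$. The \emph{label} of $ab$ is the component of $G\sm N[c]$ that contains $F\sm\{a,c,b\}$. By Lemma~\ref{l:between}, the edges labelled $D$ are exactly the edges of $L_c[N(D)]$.

\begin{lemma}
\label{l:paths}
For each component $D$ of $G\sm N[c]$, the graph $L_c[N(D)]$ is a disjoint union of paths.
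\end{lemma}

\begin{proof}
Suppose that $z$ has three neighbours $a_1,a_2,a_3$ in this graph. By Lemma~\ref{l:between}, $z$ is between any two of them, and we may assume that $a_2$ is between $a_1$ and $a_3$. Let $P$ be a route from $a_1$ to $a_3$. Then $z$ and $a_2$ are non-adjacent centres of wheels on the hole $H=P\cup\{c\}$. By Lemma~\ref{l:nested}, one sector of $(H,z)$ contains all neighbours of $a_2$ in $H$, including $c$. Up to symmetry it is $ca_1Pz_1$, where $z_1$ is the first neighbour of $z$ in $P$. As $a_2$ has at least two neighbours in $P$, its first one $y$ is strictly before $z_1$. So $a_1Pya_2$ is a route with no neighbour of $z$, a contradiction.

It remains to show that no edge $ab$ of $L_c[N(D)]$ lies on a cycle of this graph. Say that $x\in N(D)\sm\{a,b\}$ is \emph{near $a$} if $b$ is not between $x$ and $a$, and \emph{near $b$} if $a$ is not between $x$ and $b$. By Lemma~\ref{l:between}, no vertex is near both. A neighbour of $a$ in $L_c$ is near $a$, and likewise for $b$.

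Let $xy$ be an edge of $L_c[N(D)]$ disjoint from $ab$, and let $M$ be the interior of a route from $x$ to $y$. Neither $a$ nor $b$ has a neighbour in $M$. Take a shortest path $R$ in $D$ from $M$ to a vertex adjacent to $a$ or $b$, say to $a$. The set $M\cup R$ is connected and contains at most one neighbour of $b$. So there are routes from $x$ to $a$ and from $y$ to $a$ that have at most one neighbour of $b$, and hence none. Thus $x$ and $y$ are both near $a$.

It follows that on a cycle $ax_1\dots x_kba$, every $x_i$ is near $a$. But $x_k$ is near $b$, a contradiction.
\end{proof}

Let $F$ and $F'$ be distinct clean holes through an edge $uv$, with corners $vy$ and $vy'$ at $u$. They are \emph{paired at $u$} if $y$ and $y'$ are in the same component of $L_u\sm v$. Equivalently, the two corners lie on a common cycle of $L_u$.

\begin{lemma}
\label{l:link}
Every block of a link is a vertex, an edge or a cycle. Every cycle $Z$ of a link $L_c$ has at least three vertices $z$ such that the two clean holes given by the edges of $Z$ at $z$ are not paired at $z$.
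\end{lemma}

\begin{proof}
We first claim that if clean holes $F,F'$ through an edge $cz$ are paired at $z$, then their corners at $c$ have the same label. Indeed, an edge $yy'$ of $L_z\sm c$ comes from a clean hole that contains $z$ but not $c$. So $z$ is the only neighbour of $c$ in this hole, and the rest of the hole joins $y$ to $y'$ in $G\sm N[c]$. The claim follows by going along a path of $L_z\sm c$.

Suppose that some block of $L_z$ is not a vertex, an edge or a cycle. Then it has a subdivision of $K_4$ minus an edge as a subgraph, so some vertex $c$ of $L_z$ has three neighbours in one component of $L_z\sm c$. This gives three clean holes through $cz$, any two of which are paired at $z$. Their corners at $c$ are three distinct edges of $L_c$ at $z$ with the same label, contrary to Lemma~\ref{l:paths}.

Now follow the labels around $Z$. They are not all equal, by Lemma~\ref{l:paths}, so they change at two or more vertices. If they changed at exactly two, these would both lie in $N(D)\cap N(D')$ for distinct $D$ and $D'$, contrary to Lemma~\ref{l:between}. So they change at three or more vertices, and the claim applies to each of them.
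\end{proof}

\begin{lemma}
\label{l:conn}
Suppose that $G$ is atomic and has at least three vertices. Then each link is connected and has at least two vertices. Moreover, any two clean holes through an edge $uv$ are joined by a sequence of clean holes through $uv$ in which consecutive terms are paired at $u$ or at $v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:clean}, a set of edges that meets every clean hole in an even number of edges does the same for every cycle.

The graph $G$ is 2-connected, so each link has at least two vertices. If $A$ is a component of $L_u$, then $\{ux:x\in A\}$ meets every clean hole evenly. Any two edges at $u$ lie on a common cycle, so $A=N(u)$.

Let $\mathcal A$ be a non-empty set of clean holes through $uv$ that is closed under both pairings. Let $A_u$ be the union of the components of $L_u\sm v$ that meet a member of $\mathcal A$. A clean hole through $xuv$ is then in $\mathcal A$ if and only if $x\in A_u$. Define $A_v$ symmetrically, and set
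\[ K=\{ux:x\in A_u\}\cup\{vy:y\in A_v\}. \]
A clean hole through $uv$ has two edges in $K$ if it is in $\mathcal A$, and none otherwise. A clean hole through exactly one of $u$ and $v$ also has zero or two. So $K$ meets every cycle evenly.

Suppose that some clean hole through $x'uv$ is not in $\mathcal A$, and pick $x\in A_u$. As $G$ is atomic, there is a path from $x$ to $x'$ in $G\sm\{u,v\}$. With $u$, it forms a cycle that has exactly one edge in $K$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

The second statement is Lemma~\ref{l:sound}. For the first, let $G=(V,E)$ be an atomic (theta, triangle)-free graph other than $K_1$, $K_2$ and the cube. By Lemma~\ref{l:cube}, it is cube-free. We glue polygons into a disc, and show that this disc is a pattern whose fold is $G$.

\medskip
\noindent{\bf White polygons.}
For each $u\in V$, create one point \emph{over $u$} for each block of $L_u$. By Lemmas~\ref{l:link} and~\ref{l:conn}, each block is an edge or a cycle. For each clean hole $F$, take a white polygon whose boundary is a copy of $F$. Place its vertex $u$ at the point of the block that contains the corner of $F$ at $u$. For now, the sides of different polygons are kept distinct.

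For $e=uv\in E$, let $C_e$ be the multigraph formed by the sides that are copies of $e$. Its points are the blocks of $L_u$ that contain $v$ and the blocks of $L_v$ that contain $u$. Such a point has degree~1 in $C_e$ if the block is an edge, and degree~2 if it is a cycle. Two sides share their end over $u$ exactly when their holes are paired at $u$. By Lemma~\ref{l:conn}, $C_e$ is non-empty and connected. Since it is bipartite, it is a path or an even cycle.

\medskip
\noindent{\bf Black polygons.}
Treat each $C_e$ as follows.
\begin{itemize}
\item If it is a single side, do nothing.
\item If it is a cycle of length~2, identify its two sides.
\item If it is a longer cycle, attach a black polygon along it.
\item If it is a path of length at least~2, close it into an even cycle with one new side, or with two new sides and a new point. Attach a black polygon along this cycle.
\end{itemize}
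A new point is declared to be over $u$ or $v$ so that the points alternate around the polygon. Call the resulting complex $\Sigma$.

\medskip
\noindent{\bf The complex is a surface.}
Every side lies on one or two polygons. Consider the point of a cycle $Z$ of $L_u$. The white polygons at this point are arranged in the cyclic order of $Z$. Two consecutive ones, which meet at some $z\in Z$, either share a side or are separated by the black polygon of $C_{uz}$. So the point has a disc neighbourhood. A side is shared only when the two holes are also paired at $z$. By Lemma~\ref{l:link}, the point therefore lies on at least three black polygons.

The point of a block that is an edge lies on one white polygon, with at most one black polygon on each side of it. The other side of such a black polygon at this point is new. A new point lies on a single black polygon. In both cases the point has a half-disc neighbourhood.

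So $\Sigma$ is a compact surface, possibly with boundary. It is connected because $G$, the links and the $C_e$ are connected.

\medskip
\noindent{\bf The surface is a disc.}
Let $N$ be the total number of blocks of links, $f$ the number of clean holes, and $\nu_e$ the number of points of $C_e$. If $C_e$ is a path, it has $\nu_e-1$ sides, and its treatment preserves the Euler characteristic. If it is a cycle, it has $\nu_e$ sides, and its treatment adds~1. Hence
\[ \chi(\Sigma)=N+f-\sum_{e\in E}(\nu_e-1). \]
The blocks $\beta$ of the connected graph $L_u$ satisfy $\sum_\beta(|V(\beta)|-1)=\deg(u)-1$. Summing over $u$ gives $\sum_e\nu_e=N+2|E|-|V|$. By Lemma~\ref{l:clean}, $f\ge|E|-|V|+1$. Therefore
\[ \chi(\Sigma)=|V|-|E|+f\geq1. \]

Suppose that $\Sigma$ has no boundary, and let $m$ be its number of sides. Every point has degree at least~6 and every polygon has length at least~4, so $\chi(\Sigma)\le m/3-m+m/2<0$, a contradiction. A connected compact surface with non-empty boundary and positive Euler characteristic is a disc, so $\Sigma$ is a disc.

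\medskip
\noindent{\bf The disc is a pattern whose fold is $G$.}
Let $\Gamma$ be the plane graph formed by the points and sides of $\Sigma$. The sides over an edge of $G$ form a single side or a cycle of length at least~4, so $\Gamma$ is simple. All its faces are bounded by cycles, so it is 2-connected. Conditions (P1) and (P2) hold by construction. The inner points are those given by cycles of links, so (P3) holds as well.

Folding identifies only points over the same vertex. Conversely, if two blocks of $L_u$ share a vertex $v$, then they are at even distance along the black polygon of $C_{uv}$. Since $L_u$ is connected, all its blocks are identified, together with the new points over $u$. So the fold of $\Gamma$ is $G$. \qed

\medskip
We call $\Gamma$ the \emph{canonical pattern} of $G$. Note that $\pi$ maps each of its white faces isomorphically onto a hole of $G$.

\section{Consequences}
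\label{sec:cons}

\subsection{Wacs}

Let $G$ be the fold of a pattern $\Gamma$. A cell is \emph{closed} if all its points are inner. We show that closed cells account for the wacs.

\begin{lemma}
\label{l:inside}
If $W=(H,u)$ is a wheel of $G$, then $\hat W$ lies in the closed disc bounded by $\hat H$.
\end{lemma}

\begin{proof}
The lift $\hat W$ is the union of the lifts of the sector holes, and each of these shares an edge with $\hat H$. So if the lemma fails, $\hat W$ contains a path $Q$ that has distinct ends on $\hat H$ and is otherwise outside $\hat H$. One of the two arcs of $\hat H$ between these ends, say $A$, runs inside the cycle formed by $Q$ and the other arc.

The vertices of $W\sm N[u]$ have degree~2 in $W$. A point of $\hat W$ over one of them has both its edges on $\hat H$, so it is not on $Q$. By Lemma~\ref{l:ray}, it is not an internal point of $A$ either. Hence $\pi(A\cup Q)\subseteq N[u]$. This is impossible, since $N[u]$ induces a star and $G[\pi(A\cup Q)]$ contains a cycle.
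\end{proof}

\begin{lemma}
\label{l:wac}
If $(H,u,v)$ is a wac of $G$, then the cell of $uv$ is closed. It is a black face if the wac is a c-wac, and a plain edge if the wac is a turtle.
\end{lemma}

\begin{proof}
Let $H'$ be a sector hole of $(H,u)$ whose sector contains a neighbour of $v$. By Lemma~\ref{l:two}, $(H',v)$ is a wheel, and it contains the edge $uv$. By Lemma~\ref{l:inside} applied twice, the node or plain edge that represents $uv$ lies in the closed disc bounded by $\hat H$. No point over $u$ or $v$ is on $\hat H$. So the cell of $uv$ is strictly inside $\hat H$, and it is closed.

Suppose that the cell is a black face $B$. From four consecutive points around $B$, grow paths away from $B$ in $T_u$ and $T_v$ until they reach $\hat H$, using $(\star)$. They are disjoint, because the two trees meet only at $B$. By planarity, their ends are the cells of edges $uh_1$, $vh_2$, $uh_3$, $vh_4$, with $h_1,h_2,h_3,h_4$ in this cyclic order on $H$. So the wac is a c-wac.

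Conversely, suppose that it is a c-wac. Along $H$, the neighbours of $u$ and $v$ form at least four alternating runs, each consisting of neighbours of one centre. Each run has at least two vertices, by Lemma~\ref{l:two} applied to a sector hole. So the first vertices $h_1,h_2,h_3,h_4$ of four consecutive runs are pairwise non-adjacent. Say $h_1,h_3\in N(u)$ and $h_2,h_4\in N(v)$.

Consider the part of the lift of $(H,u)$ over $\{h_1,u,h_3\}$, and the part of the lift of $(H,v)$ over $\{h_2,v,h_4\}$. Both are connected, lie in the closed disc bounded by $\hat H$, and together meet $\hat H$ in alternating order. So they intersect, necessarily at a node. The only edge between the two triples is $uv$, so its cell is a black face.
\end{proof}

\begin{lemma}
\label{l:surround}
Let $X\subseteq V(G)$ and let $\mathcal F$ be a finite set of white faces. Suppose that every point over $X$ on a face of $\mathcal F$ is inner and has all its white faces in $\mathcal F$. Then each face of $\mathcal F$ is inside $\hat H$ for some hole $H$ of $G\sm X$.
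\end{lemma}

\begin{proof}
View $\mathcal F$ as a set of faces of $\Gamma^+$, and let $K$ be the sum of their boundaries. By assumption, no edge of $K$ is incident with a point over $X$. So the corresponding element of the cycle space of $G$ lies in $G\sm X$, and is a sum of holes $H_1,\dots,H_t$ of $G\sm X$. Then $K=\hat H_1+\dots+\hat H_t$. A finite set of bounded faces is determined by the sum of their boundaries. Hence $\mathcal F$ is the set of faces that are inside an odd number of the $\hat H_i$.
\end{proof}

\begin{theo}
\label{th:wac}
Let $G$ be an atomic graph other than $K_1$, $K_2$ and the cube. Then $G$ is (theta, triangle, c-wac)-free if and only if it is the fold of a pattern with no closed black face. The same holds for turtles and closed plain edges, and for wacs and closed cells. In each case the canonical pattern can be used.
\end{theo}

\begin{proof}
The ``if'' parts follow from Lemmas~\ref{l:sound} and~\ref{l:wac}. For the converses, by Lemma~\ref{l:wac} it suffices to show that if the cell of $uv$ is closed in the canonical pattern, then $u$ and $v$ are the centres of a wac.

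Let $\mathcal F$ be the set of white faces that have a point in this cell. Each of them maps isomorphically onto a hole. So it has only one point over $\{u,v\}$, or it has a side over $uv$ and no other point over $\{u,v\}$. In both cases its points over $\{u,v\}$ belong to the cell. Lemma~\ref{l:surround} now gives a hole $H$ of $G\sm\{u,v\}$ with a face of $\mathcal F$ inside $\hat H$. Since $\hat H$ avoids the cell, the whole cell is strictly inside $\hat H$. By Lemma~\ref{l:ray}, $(H,u,v)$ is a wac.
\end{proof}

\subsection{Treewidth}

The leaves of a tree $T_v$ are outer points, so every node is joined to an outer point by a path of light edges. The \emph{depth} of a node is the least number of nodes on such a path. The \emph{depth} of a pattern is the largest depth of a node, or~0 if there is no node.

\begin{lemma}
\label{l:depth}
If $G$ is the fold of a pattern of depth $k$, then $\tw(G)\le3k+2$, and $G$ has a vertex of degree at least $2^{k+1}-3$.
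\end{lemma}

\begin{proof}
Add to $\Gamma^+$ a root adjacent to all outer points. The result is planar. Take a spanning tree in which every vertex reaches the root by a shortest path of light edges to an outer point, followed by one more edge. Such a path has at most $k$ nodes. Its outer point lies in one tree $T_v$, and each node brings in at most one more. So it meets at most $k+1$ of these trees.

Apply Lemma~\ref{l:planar}, and replace each bag by the set of all $v$ such that $T_v$ meets it. Each $T_v$ is connected, and the trees of adjacent vertices share a node or are joined by a plain edge. So this is a tree decomposition of $G$, with bags of size at most $3(k+1)$.

For the second claim, we may assume that $k\ge1$. Let $B$ be a node of depth $k$ in a tree $T_v$. All points of $T_v$ at distance at most $2k-3$ from $B$ are inner, and so have degree at least~3 in $T_v$. Nodes have degree at least~2 in $T_v$. Hence, for $1\le j\le k-1$, there are at least $2^{j+1}$ nodes of $T_v$ at distance $2j$ from $B$. Together with $B$, this gives at least $2^{k+1}-3$ nodes, and they are the cells of distinct edges at $v$.
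\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:TW}]
For the upper bounds it suffices to consider atomic graphs. The graphs $K_1$, $K_2$ and the cube have treewidth at most~3, so we may consider folds.

\medskip
\noindent{\bf Item~\ref{i:log}.} By Lemma~\ref{l:depth}, $k+1\le\log_2(\Delta+3)$ and $\tw(G)\le3(k+1)-1$.

\medskip
\noindent{\bf Item~\ref{i:five}.} By Theorem~\ref{th:wac}, we may choose a pattern in which every black face has an outer point. Its depth is at most~1, so $\tw(G)\le5$.

For sharpness, let $O$ be the cycle $c_0\dots c_{10}c_0$ with the chords $c_0c_3$, $c_3c_6$ and $c_6c_9$. The pattern given for $D(O)$ in Section~\ref{sec:basic} has no closed black face. So $D(O)$ is (theta, triangle, c-wac)-free by Lemmas~\ref{l:sound} and~\ref{l:wac}. Contract each path $c_{i-1}p_iq_ip'_ic_{i+1}$ to an edge $c_{i-1}c_{i+1}$. The six sets
\[ \{c_9,c_0\},\quad\{c_3\},\quad\{c_6\},\quad\{c_2,c_4\},\quad\{c_5,c_7\},\quad\{c_8,c_{10},c_1\} \]
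are then connected and pairwise adjacent. So $D(O)$ has a $K_6$ minor, and its treewidth is~5.

\medskip
\noindent{\bf Item~\ref{i:turtle}.} Let $\Gamma$ be the regular tiling of the hyperbolic plane by quadrilaterals, six at each point. Colour it so that faces with a common edge get different colours. It satisfies (P1)--(P3), with all points inner, and it has no plain edge. The lemmas of Section~\ref{sec:basic} and Lemmas~\ref{l:inside}--\ref{l:surround} only involve finite parts of $\Gamma^+$ enclosed by cycles, so their proofs apply unchanged. Hence the infinite fold $G$ of $\Gamma$ is (theta, triangle, turtle)-free. Fix a white face $F_0$.

We claim that for every finite $X\subseteq V(G)$, there is a hole $H$ of $G\sm X$ with $F_0$ inside $\hat H$. The four sides of a white face lie on distinct black faces, so the face maps onto a 4-cycle. Suppose that two of its points are over $X$. Then this 4-cycle has an edge within $X$, or an edge from $X$ to a common neighbour of two vertices of $X$. There are finitely many such edges, since $G$ is $K_{2,3}$-free and triangle-free. The cell of each borders four white faces. So only finitely many white faces have two or more points over $X$.

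Let $U$ be the finite set of points over $X$ that lie on one of these faces or on $F_0$. Let $\mathcal F$ consist of $F_0$ and all white faces that meet $U$. Every point over $X$ on a face of $\mathcal F$ is in $U$, so Lemma~\ref{l:surround} proves the claim.

By the claim, for every $t$ there are disjoint holes $H_1,\dots,H_t$ whose lifts all enclose $F_0$. If two of the lifts meet, they meet at a node, which gives an edge between the two holes. Otherwise one lift is strictly inside the other, and Lemma~\ref{l:ray} gives such an edge. So the finite graph $G[H_1\cup\dots\cup H_t]$ has a $K_t$ minor.
\end{proof}

\subsection{Algorithms}

\begin{theo}
\label{th:algo}
One can decide in time $O(|V(G)|^2)$ whether a graph $G$ is (theta, triangle)-free and, if it is, whether it contains a turtle and whether it contains a c-wac.
\end{theo}

\begin{proof}
We first bound the number of edges. Let $(V,E)$ be an atomic graph of the class other than $K_1$, $K_2$ and the cube. By Lemma~\ref{l:link}, each link $L_u$ has at most $\frac32(\deg(u)-1)$ edges. So the total length of the clean holes is at most $3|E|-\frac32|V|$. By Lemma~\ref{l:clean}, it is at least $4(|E|-|V|+1)$. Hence $|E|\le\frac52|V|-4\le3|V|-5$. The bound $3|V|-5$ also holds for $K_2$ and the cube, and it is preserved by gluing along a vertex or an edge. So every $n$-vertex graph of the class has at most $3n$ edges.

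Reject $G$ if it has more than $3n$ edges or has a triangle. Otherwise decompose it along clique separators, in time $O(n^2)$, by Tarjan's algorithm~\cite{Tarjan}. There are at most $n$ pieces and the separators have size at most~2, so the pieces have at most $3n$ vertices in total. It is therefore enough to treat in quadratic time an atomic graph other than $K_1$, $K_2$ and the cube. We run the following steps, which succeed if it is in the class. We reject as soon as a step fails or one of the above size bounds is exceeded.

Let $P$ be a shortest route from $a$ to $b$ at a vertex $c$. A vertex outside $N[c]$ with three neighbours in $P$ would give a shorter route. So, by Lemmas~\ref{l:two} and~\ref{l:route}, $acb$ lies in a clean hole if and only if no other vertex of $N(c)$ has a neighbour in $P$. That hole is then $P\cup\{c\}$.

For fixed $c$ and $a$, one breadth-first search from $a$ in $G\sm(N[c]\sm\{a\})$ gives shortest routes to all $b$. Counting the edges to $N(c)\sm\{a\}$ along the search tree tests all these routes in linear time. There are $O(n)$ pairs $(c,a)$ and $O(n)$ corners, so all clean holes are listed in time $O(n^2)$.

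Now build the complex $\Sigma$ of Section~\ref{sec:proof}, which has linear size. Check that it is a disc, that it is a pattern, and that its fold is the given graph. If so, the graph is in the class by Lemma~\ref{l:sound}, and Theorem~\ref{th:wac} tells us which wacs it contains.
\end{proof}

\subsection{Structure theorem}

\begin{theo}
A graph is (theta, triangle)-free if and only if it can be built from basic graphs by repeatedly gluing two graphs along a possibly empty clique.
\end{theo}

\begin{proof}
A graph with a clique separator is obtained by gluing two of its proper induced subgraphs, and gluing creates no theta and no triangle. Apply Theorem~\ref{th:main} and induction.
\end{proof}

By Theorem~\ref{th:wac}, the same statement holds for the c-wac-free, turtle-free and wac-free subclasses, once the corresponding closed cells are forbidden in the patterns.

\subsection{Open questions}

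We do not know the best constant in front of $\log_2\Delta$ in Theorem~\ref{th:TW}. It would also be interesting to know whether folds, suitably combined with cliques, describe the (theta, pyramid, generalised prism)-free graphs of~\cite{ACHS}.

\end{document}
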